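\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\title[Linearity of weighted hypersurface automorphisms]{An elementary proof of linearity for automorphisms of weighted projective hypersurfaces}
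\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weighted hypersurfaces, automorphism groups, divisor class groups}
\subjclass[2020]{14J50, 14J70, 14C20}

\begin{document}

\begin{abstract}
We give a short proof of Esser's theorem that isomorphisms of well-formed quasismooth weighted projective hypersurfaces, other than linear cones, extend to the ambient spaces in dimension at least three, and in dimension two when the canonical class is nontrivial. One argument, on the diagonal of the punctured affine cone, covers both cases. It uses no Lefschetz theorem, algebraic or topological.
\end{abstract}
\maketitle

\section{Introduction}

With few exceptions, the automorphisms of a smooth hypersurface in projective space are restrictions of projective transformations \cite{SGA2,MM}. Esser \cite[Theorem 2.1]{Esser} proved the corresponding statement in weighted projective space, in the stronger form that every isomorphism between two hypersurfaces extends to the ambient spaces. In this paper, we reprove his theorem in full from textbook facts.

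The difficulty is to show that an isomorphism preserves the class of $\cO(1)$. This comes down to showing that a certain divisor $D$ on the punctured affine cone $V$ is principal. The proofs known to us quote one substantial theorem for hypersurfaces of dimension at least $3$, and another for surfaces. The first is Grothendieck's parafactoriality theorem \cite[Expos\'e XI, Th\'eor\`eme 3.13]{SGA2}, whose proof was later simplified by Call and Lyubeznik \cite{CL}. For the second, Esser uses the simple connectedness of $V$, while Przyjalkowski and Shramov \cite{PrS} use a theorem of Robbiano \cite{Robbiano} on torsion in local Picard groups.

We construct an equation for $D$ directly. Suppose that $D$ is effective, and choose an effective divisor $E$ such that $D+E$ has an equation $p$. Then $p$ is also an equation for the restriction of $D\times V+V\times E$ to the diagonal of $V\times V$. We extend it to a single infinitesimal neighborhood of the diagonal, where every function is a polynomial. By homogeneity, we obtain a polynomial $P(x,y)$ which defines $D\times V+V\times E$ everywhere, and fixing $y$ gives an equation for $D$. Since the divisor is defined on all of $V\times V$ from the start, there is no formal sheaf to algebraize. The only cohomological input is the \v{C}ech cohomology of punctured affine space.

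Section~\ref{background} fixes notation and records this input. Section~\ref{linearity} contains the statement (Theorem~\ref{main}), the sources of the ideas that we use, and the proof.

\subsection{Background on Weighted Hypersurfaces and Their Cones}\label{background}

The ground field is $\C$, and $n\geq 2$. Grade $S=\C[x_0,\ldots,x_{n+1}]$ by positive weights $\deg x_i=a_i$, and let $\PP=\PP(a_0,\ldots,a_{n+1})=\Proj S$. For a nonzero homogeneous $f\in S$ of degree $d>0$, put
\[
R=S/(f),\qquad X=\Proj R\subset\PP,\qquad V=\Spec R\setminus\{0\}\subset \A^{n+2}.
\]
The grading gives an action of $\Gm$ on $V$, with quotient map $q\colon V\to X$. The word \emph{invariant} refers to this action, or to the simultaneous action on both factors of $V\times V$. A rational function on $V$ is \emph{homogeneous} if it is a quotient of homogeneous elements of $R$.

We call $X$ \emph{quasismooth} if the scheme $V$ is smooth, that is, if the partial derivatives of $f$ have no common zero on $V$. We call $X$ a \emph{linear cone} if some $x_i$ occurs as a monomial of $f$. Finally, $X$ is \emph{well-formed} if any $n+1$ of the weights have greatest common divisor $1$ and $X\cap\PP_{\mathrm{sing}}$ has codimension at least $2$ in $X$. Under this condition on the weights, a point of $\PP$ is smooth exactly when the weights of its nonzero coordinates have greatest common divisor $1$ \cite[Section 5]{IF}.

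The structure sheaf of $\A^{n+2}\setminus\{0\}$ has $H^0=S$ and $H^i=0$ for $0<i<n+1$. This is the \v{C}ech computation in \cite[Theorem III.5.1]{Hartshorne}. The sequence $0\to\cO\xrightarrow{f}\cO\to\cO_V\to0$ therefore gives
\begin{equation}\label{cech}
H^0(V,\cO_V)=R,\qquad H^i(V,\cO_V)=0\quad\text{for }0<i<n.
\end{equation}
Since $R$ is nonnegatively graded with $R_0=\C$, it has no nontrivial idempotents, so $V$ is connected. If $X$ is quasismooth, it follows that $V$ is irreducible, that $R$ is a normal domain whose units are constant, and that $X$ is a normal variety.

\section{Linearity of Hypersurface Isomorphisms}\label{linearity}

For smooth hypersurfaces in $\PP^{n+1}$, linearity of automorphisms follows from the Grothendieck--Lefschetz theorem when $n\geq3$, and was proved by Matsumura and Monsky \cite{MM} for surfaces of degree other than $4$. In the weighted setting, Przyjalkowski and Shramov \cite[Theorem 1.3]{PrS} extended actions of reductive groups to the ambient space, also for complete intersections. The following is the general statement for hypersurfaces.

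\begin{theorem}[{Esser \cite[Theorem 2.1]{Esser}}]\label{main}
Let $g\colon X'\to X$ be an isomorphism between well-formed quasismooth complex hypersurfaces $X\subset\PP(a_0,\ldots,a_{n+1})$ of degree $d$ and $X'\subset\PP(a'_0,\ldots,a'_{n+1})$ of degree $d'$, neither of which is a linear cone. Assume that either
\begin{enumerate}
\item $n\geq3$, or
\item $n=2$ and $d\neq a_0+a_1+a_2+a_3$.
\end{enumerate}
Then $d=d'$, the two lists of weights agree after reordering, and $g$ is the restriction of an automorphism of $\PP(a_0,\ldots,a_{n+1})$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The passage from divisor classes to graded rings and then to the ambient space, in Steps 2 and 3 below, follows the plan of \cite{Esser}. The comparison of divisors on $X$ and on its cone is standard; see \cite{Watanabe}.
\item The statement of Proposition~\ref{principal} is known, as a consequence of the theorems of Grothendieck and Robbiano mentioned above. Our contribution is its proof, which we have not seen elsewhere, although its ingredients have precedents. Comparing Picard groups of infinitesimal neighborhoods is Grothendieck's technique \cite{SGA2}; he applies it to a hypersurface in its ambient space. Diagonals were used to prove theorems of Lefschetz type by Fulton and Hansen \cite{FH} and, together with formal functions, by B\u{a}descu \cite{Badescu}. The computation in Lemma~\ref{polynomial} is an affine analog of the classical vanishing of symmetric differentials on smooth hypersurfaces \cite{Bruckmann,Sakai}.
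\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
There are three steps:
\begin{enumerate}
\item[\textbf{Step 1}:] Find equations for invariant divisors on $V$.
\item[\textbf{Step 2}:] Deduce that $g$ comes from an isomorphism of homogeneous coordinate rings.
\item[\textbf{Step 3}:] Lift this isomorphism to the polynomial rings.
\end{enumerate}

\medskip
\noindent\textbf{Step 1}: Here we use only that $X$ is quasismooth and $n\geq2$. Write $(x,y)$ for the coordinates on $V\times V$, and grade $\C[x,y]$ by $\deg x_i=\deg y_i=a_i$. Let $\cI$ be the ideal sheaf of the diagonal $\Delta\cong V$. For $k\geq1$, let $\Delta_k\subset V\times V$ be the subscheme defined by $\cI^k$.

\begin{lemma}\label{polynomial}
Every regular function on $\Delta_k$ is the restriction of a polynomial in $\C[x,y]$. If $n\geq3$, then also $H^1(\Delta_k,\cI/\cI^k)=0$.
\end{lemma}

\begin{proof}
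Since $V$ is smooth, $\cI^k/\cI^{k+1}\cong\Sym^k\Omega_V$, with $y_i-x_i$ corresponding to $dx_i$. The bundle $\Omega_V$ is the quotient of the trivial bundle $\cF=\bigoplus_i\cO_V\,dx_i$ by the nowhere vanishing section $df$. Hence there is an exact sequence
\[
0\longrightarrow\Sym^{k-1}\cF\xrightarrow{\ \cdot\, df\ }\Sym^k\cF\longrightarrow\cI^k/\cI^{k+1}\longrightarrow0
\]
whose first two terms are trivial bundles. By \eqref{cech}, every global section of $\cI^k/\cI^{k+1}$ lifts to $\Sym^k\cF$, and so is represented by a polynomial $\sum_{|\alpha|=k}c_\alpha(x)(y-x)^\alpha$. If $n\geq3$, then $H^1(\cO_V)=H^2(\cO_V)=0$, so $H^1(\cI^k/\cI^{k+1})=0$.

Both claims now follow by induction on $k$, starting from $H^0(\cO_\Delta)=R$. Indeed, after subtracting a polynomial, a function on $\Delta_{k+1}$ vanishes on $\Delta_k$ and is a section of $\cI^k/\cI^{k+1}$. Likewise, $\cI/\cI^{k+1}$ is an extension of $\cI/\cI^k$ by $\cI^k/\cI^{k+1}$.
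\end{proof}

\begin{proposition}\label{principal}
Let $D$ be an invariant divisor on $V$. If $n=2$, assume that some nonzero multiple of $D$ is principal. Then $D$ is the divisor of a homogeneous rational function.
\end{proposition}

\begin{proof}
The components of an invariant divisor are invariant because $\Gm$ is connected, so their ideals in $R$ are homogeneous. After adding to $D$ the divisor of a homogeneous element of $R$, we may therefore assume that $D$ is effective. For the same reason, there are a nonzero homogeneous $p\in R$, say of degree $m$, and an effective invariant divisor $E$ with $D+E=\dv(p)$. Put
\[
B=D\times V+V\times E,\qquad \cJ=\cO_{V\times V}(-B)\subset\cO_{V\times V}.
\]
Near a point of $\Delta$, the ideal $\cJ$ is generated by $u(x)v(y)$, where $u$ and $v$ are local equations of $D$ and $E$ with $uv=p$. In particular, $\cJ|_\Delta\cong p\,\cO_V$ is trivial. If $n=2$, the classes of $D$ and $E$ are torsion, and hence so is the class of $\cJ$.

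\smallskip
\emph{The line bundle $\cJ|_{\Delta_k}$ is trivial for every $k$.} The ideal $\cI/\cI^k$ is nilpotent, so the exponential series defines an exact sequence
\[
0\longrightarrow\cI/\cI^k\xrightarrow{\ \exp\ }\cO_{\Delta_k}^*\longrightarrow\cO_\Delta^*\longrightarrow1.
\]
It is split by the first projection $\Delta_k\to V$. Thus the kernel of $\Pic(\Delta_k)\to\Pic(\Delta)$, which contains $\cJ|_{\Delta_k}$, is the additive group of the complex vector space $H^1(\cI/\cI^k)$. This group is torsion-free, which settles the case $n=2$. It is zero for $n\geq3$ by Lemma~\ref{polynomial}.

\smallskip
\emph{A homogeneous polynomial defines $B$ near $\Delta$.} Let $\fa_k\subset\C[x,y]$ be the ideal of polynomials which restrict to sections of $\cJ+\cI^k$. It is homogeneous, since $\cJ$ and $\cI$ are invariant. The degree $m$ parts $(\fa_k)_m$ form a descending chain of finite-dimensional vector spaces, so we can fix $k$ such that
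\begin{equation}\label{stable}
(\fa_k)_m=\bigcap_{j\geq1}(\fa_j)_m.
\end{equation}
Take a generator of $\cJ|_{\Delta_k}$. By Lemma~\ref{polynomial}, its image in $\cO_{\Delta_k}$ is the restriction of a polynomial $P$, and $P\in\fa_k$. The function $P(x,x)$ generates $p\,\cO_V$, and the units of $R$ are constant, so we may scale $P$ to get $P(x,x)=p$ in $R$. The degree $m$ component of $P$ still lies in $\fa_k$ and restricts to $p$ on $\Delta$. Replace $P$ by this component.

By \eqref{stable}, $P$ is now a section of $\cJ+\cI^j$ for every $j$. In the local ring of $V\times V$ at a point of $\Delta$, Krull's intersection theorem gives $\bigcap_j(\cJ+\cI^j)=\cJ$. Hence $P=w\,u(x)v(y)$ for some $w$ in that ring. Restricting to $\Delta$ gives $w|_\Delta=1$, so $w$ is a unit. Therefore no component of the invariant divisor $\dv(P)-B$ meets $\Delta$.

\smallskip
\emph{Every invariant prime divisor $\Gamma\subset V\times V$ meets $\Delta$.} The closure of $\Gamma$ in $\A^{2n+4}$ has dimension $2n+1$, and it contains the origin because the weights are positive. Its intersection with the $n+2$ hyperplanes $x_i=y_i$ thus has dimension at least $n-1\geq1$. Any nonzero point of this intersection lies in $\Gamma\cap\Delta$.

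\smallskip
We conclude that $\dv(P)=D\times V+V\times E$. Choose a point $y^\circ\in V$ outside the support of $E$. Then $h=P(x,y^\circ)\in R$ has divisor $D$. Every $\Gm$-translate of $h$ has the same divisor, and so is a constant multiple of $h$. Hence $h$ is homogeneous.
\end{proof}

\noindent\textbf{Step 2}: We first compare divisors on $X$ and $V$. Given a point of $X^\circ=X\setminus\PP_{\mathrm{sing}}$, let $\mu$ be the product of the variables that do not vanish there. Some Laurent monomial $s$ in these variables has degree $1$, so $R[\mu^{-1}]=R[\mu^{-1}]_0[s,s^{-1}]$. Over $X^\circ$, the map $q$ is therefore locally a projection $U\times\Gm\to U$; in particular, $X^\circ$ is smooth. By well-formedness, $X^\circ\subset X$ and $q^{-1}(X^\circ)\subset V$ have complements of codimension at least $2$. Pulling back over $X^\circ$ and taking closures thus gives a bijection $q^*$ from Weil divisors on $X$ to invariant divisors on $V$. It respects effectivity and the divisors of functions in $\C(X)$.

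Fix a homogeneous rational function $t$ of degree $1$ on $V$, for instance one of the monomials $s$, and define $H$ by $q^*H=\dv(t)$. The homogeneous rational functions of degree $m$ are the $\varphi t^m$ with $\varphi\in\C(X)$. A nonzero function of this form is regular on $V$ exactly when $\dv(\varphi)+mH\geq0$. So \eqref{cech} gives
\begin{equation}\label{sections}
R_m=H^0(X,\cO_X(mH))\,t^m\qquad\text{for all }m\in\Z.
\end{equation}
In particular, negative multiples of $H$ have no nonzero sections, so the class of $H$ has infinite order.

For surfaces, we also need the usual adjunction formula
\begin{equation}\label{adjunction}
K_X\sim rH,\qquad r=d-\textstyle\sum_i a_i.
\end{equation}
To see this, note that the forms $(-1)^i\,dx_0\wedge\cdots\wedge\widehat{dx_i}\wedge\cdots\wedge dx_{n+1}/(\partial f/\partial x_i)$ glue to a nowhere vanishing top form $\sigma$ on $V$, of weight $-r$. If $\eta$ is a nonzero rational $n$-form on $X$, then $q^*\eta\wedge dt/t$ is invariant, so it equals $\varphi t^r\sigma$ for some $\varphi\in\C(X)$. On each chart $U\times\Gm$ it also equals $q^*\eta\wedge ds/s$, because $t/s\in\C(X)$. Comparing divisors gives $\dv(\eta)=\dv(\varphi)+rH$.

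Now use primes for the corresponding objects attached to $X'$, and identify $X'$ with $X$ through $g$. If $n=2$, then $r\neq0$ by hypothesis, and $r'H'\sim rH$ by \eqref{adjunction}. As $H$ has infinite order, $r'\neq0$ too. Moreover, $r'q^*H'$ is principal on $V$, and $r(q')^*H$ is principal on $V'$.

In both cases of the theorem, Proposition~\ref{principal} therefore applies to $q^*H'$. It gives $q^*H'=\dv(\varphi t^e)$ for some $\varphi\in\C(X)$ and $e\in\Z$, that is, $H'\sim eH$. Symmetrically, $H\sim e'H'$ for some $e'\in\Z$. Since $H$ has infinite order, $ee'=1$. By \eqref{sections}, a positive multiple of $H'$ has a nonzero section, which rules out $e=-1$. Thus $H'\sim H$.

After multiplying $t'$ by an element of $\C(X)^*$, we may assume that $H'=H$. By \eqref{sections}, the rule $\varphi t^m\mapsto\varphi\,(t')^m$ then defines an isomorphism of graded $\C$-algebras $\theta\colon R\to R'$. The morphism $\Proj\theta\colon X'\to X$ induces the same map of function fields as $g$, so it equals $g$.

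\medskip
\noindent\textbf{Step 3}: Lift each $\theta(x_i)$ to an element of $S'$ of degree $a_i$. This defines a graded homomorphism $\Theta\colon S\to S'$ lifting $\theta$. Let $\fm\subset S$ and $\fm'\subset S'$ be the ideals generated by the variables. Neither hypersurface is a linear cone, so $f\in\fm^2$ and $f'\in(\fm')^2$. The map
\[
\fm/\fm^2\longrightarrow\fm'/(\fm')^2
\]
induced by $\Theta$ is therefore the isomorphism $R_+/R_+^2\to R'_+/(R'_+)^2$ induced by $\theta$. The variables form homogeneous bases of these two spaces, so the weights agree up to order. By induction on the degree, $\Theta$ is surjective. It is then bijective, since $\dim S_m=\dim S'_m$ for all $m$. As $\Theta$ lifts the isomorphism $\theta$, it carries $(f)$ onto $(f')$. Hence $d=d'$, and $\Proj\Theta$ is the required extension of $g$.
\end{proof}

The hypotheses of Proposition~\ref{principal} are needed even when all the weights are $1$.

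\begin{example}
A line on a smooth quadric surface is not cut out by a single form, since it has odd degree. So the torsion assumption cannot be dropped for $n=2$. The proposition does not extend to curves even with this assumption: if $Q$ is a flex of a smooth plane cubic, then $3Q$ is cut out by a line, but $Q$ is not cut out by any form.
\end{example}

Theorem~\ref{main} itself fails for curves and for surfaces with trivial canonical class; examples are given in \cite[Section 2]{Esser}.

\begin{thebibliography}{99}

\bibitem{Badescu} L.~B\u{a}descu, \emph{Algebraic Barth--Lefschetz theorems}, Nagoya Math. J. \textbf{142} (1996), 17--38.

\bibitem{Bruckmann} P.~Br\"uckmann, \emph{Tensor differential forms on algebraic varieties}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 1008--1036.

\bibitem{CL} F.~Call and G.~Lyubeznik, \emph{A simple proof of Grothendieck's theorem on the parafactoriality of local rings}, Contemp. Math. \textbf{159} (1994), 15--18.

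\bibitem{Esser} L.~Esser, \emph{Automorphisms of weighted projective hypersurfaces}, J. Pure Appl. Algebra \textbf{228} (2024).

\bibitem{FH} W.~Fulton and J.~Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. (2) \textbf{110} (1979), 159--166.

\bibitem{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{IF} A.~R.~Iano-Fletcher, \emph{Working with weighted complete intersections}, in: Explicit birational geometry of 3-folds, London Math. Soc. Lecture Note Ser. 281, Cambridge Univ. Press, 2000, 101--173.

\bibitem{MM} H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1963/64), 347--361.

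\bibitem{PrS} V.~Przyjalkowski and C.~Shramov, \emph{On automorphisms of quasi-smooth weighted complete intersections}, Sb. Math. \textbf{212} (2021); arXiv:2006.01213.

\bibitem{Robbiano} L.~Robbiano, \emph{Some properties of complete intersections in ``good'' projective varieties}, Nagoya Math. J. \textbf{61} (1976), 103--111.

\bibitem{Sakai} F.~Sakai, \emph{Symmetric powers of the cotangent bundle and classification of algebraic varieties}, in: Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 545--563.

\bibitem{Watanabe} K.~Watanabe, \emph{Some remarks concerning Demazure's construction of normal graded rings}, Nagoya Math. J. \textbf{83} (1981), 203--211.

\end{thebibliography}

\end{document}
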